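\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\SubMon}{\operatorname{SubMon}}
\newcommand{\stirling}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Enumerating submonoids with set partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a finite commutative idempotent monoid and let $[n]=\{0,1,\ldots,n\}$ carry the max operation. By diagonalizing a transfer matrix, Kirkpatrick et al.\ proved that $P\times[n]$ has $\sum_\lambda b_\lambda\lambda^n$ submonoids, where the sum is finite and the $\lambda$ and $b_\lambda$ depend only on $P$. We derive this from one bijection: a submonoid amounts to a set partition of $[n]$ together with one of finitely many reduced submonoids. Diagonalizability follows as a consequence, along with a combinatorial formula for the $b_\lambda$.
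\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The submonoids of a product are usually hard to describe in terms of its factors. The case in which one factor is the chain $[n]=\{0,1,\ldots,n\}$ under $\max$ is more tractable. It is relevant both to Knuth's problem on max-closed relations \cite[Problem 10]{knuth} and to saturated transfer systems in equivariant homotopy theory \cite{hmoo}.

Kirkpatrick, el Mahmoud, Ormsby, Osorno, Schandelmeier-Lynch, Shahar, Yi, Young, and Zhu \cite{K} attach to each finite commutative monoid $M$ a matrix $W=W(M)$, indexed by the set $\SubMon M$ of its submonoids, and prove the following.

\begin{theorem*}[{\cite[Theorems 2.8 and 3.4, Corollary 3.5]{K}}]
The matrix $W$ is lower triangular in any linear extension of $\SubMon M$, and $\#\SubMon(M\times[n])$ is the sum of the entries of $W^n$. If $M$ is idempotent, then $W$ is diagonalizable, its eigenvalues form the set $\Lambda$ of numbers of antichains in submonoids of $M$, and
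\[
  \#\SubMon(M\times[n])=\sum_{\lambda\in\Lambda}b_\lambda\lambda^n.
\]
Here the rational number $b_\lambda$ is the sum of the entries of the spectral projection of $W$ at $\lambda$.
\end{theorem*}

The point of the last formula is that it has no terms $n^d\lambda^n$ with $d>0$; such terms do occur when $M$ is a nontrivial group.

\begin{question}
Can the pure exponential form of this count be seen directly on the submonoids?
\end{question}

We answer this by labeling each layer of a submonoid of $M\times[n]$ with an antichain of $M$. A layer whose label has already appeared can be deleted and later restored from its label alone. Call a submonoid \emph{reduced} if its labels are distinct, and write $\stirling{n}{k}$ for the number of partitions of an $n$-element set into $k$ blocks.

\begin{theorem*}[Theorem~\ref{thm:bijection}, Corollary~\ref{cor:formula}]
Let $P$ be a finite commutative idempotent monoid with $N$ antichains, and let $c_k$ count its reduced submonoids with $k$ layers. Then
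\[
  \#\SubMon(P\times[n])=\sum_{k=1}^Nc_k\stirling{n+1}{k}=\sum_{\lambda=1}^Nb_\lambda\lambda^n,
  \qquad
  b_\lambda=\sum_{k=\lambda}^N\frac{(-1)^{k-\lambda}\,c_k}{(\lambda-1)!\,(k-\lambda)!}.
\]
\end{theorem*}

The proof in \cite{K} is not long, but it has several stages. It sets up a recurrence for refined counts, shows that the number of ideals strictly increases along inclusions of submonoids, applies a quoted block criterion for diagonalizing triangular matrices, and passes to a spectral decomposition. Our route to the exponential formula consists of the closure condition \eqref{eq:closed}, the short Lemma~\ref{lem:repeat}, and the deletion of repeated labels. It uses no recurrence and no matrix, and it never compares the ideal counts of two submonoids. Linear algebra enters only afterwards, to recover the assertions about $W$ and to see that $b_\lambda=0$ for $\lambda\notin\Lambda$. We use no result of \cite{K}.

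The formula for $b_\lambda$ also responds to \cite[Remark 3.6]{K}, which asks for a combinatorial description of these coefficients. It is an alternating sum, however, and we do not claim that it makes large cases practical to compute.

Several ingredients have precedents. The description by layers in Section~\ref{sec:layers} is \cite[Lemma 2.7]{K} with the recursion unrolled, and the observation that a new element supplies a new antichain is behind \cite[Lemma 3.2]{K}. Grouping equal rows and columns to produce Stirling numbers is how Brewbaker \cite{brewbaker} counted lonesum matrices; see also \cite[\S2.2]{BH}. The resulting poly-Bernoulli numbers govern the case in which $P$ is a chain \cite{hmoo,knuth}. Brown \cite{brown} proved diagonalizability for walks on left regular bands by deleting redundant letters from words to get a formula for the powers of the transition operator; see \cite{steinberg,ASST} for a shorter proof and a generalization. Our contribution is the labeling of Definition~\ref{defn:label}, under which the deleted layers are recorded by an arbitrary set partition.

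\subsection*{Overview}
Section~\ref{sec:layers} describes submonoids by their layers and reads off the results of \cite{K} on transfer matrices and on groups. Section~\ref{sec:semilattices} gives the bijection, deduces the exponential formula and diagonalizability, and ends with two examples.

\section{Layers of submonoids}\label{sec:layers}

Let $M$ be a finite commutative monoid with identity $e$. An \emph{ideal} of a submonoid $A$ is a subset $I\subseteq A$, possibly empty, with $AI\subseteq I$. The matrix of \cite{K} has entries
\[
  W_{A,B}=\#\{\text{ideals $I$ of $A$ with }I\cup B=A\},\qquad A,B\in\SubMon M.
\]
This entry vanishes unless $B\subseteq A$, so $W$ is lower triangular in any linear extension of $\SubMon M$.

We identify a subset $R\subseteq M\times[n]$ with its list of \emph{layers} $(R_0,\ldots,R_n)$, where $R_j=\{x\mid (x,j)\in R\}$. Put
\[
  A_j=R_0\cup\cdots\cup R_j,\qquad A_{-1}=\emptyset,
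\]
and call $A_n$ the \emph{union} of $R$. Since $(x,i)(y,j)=(xy,j)$ for $i\le j$, the set $R$ is a submonoid exactly when
\begin{equation}\label{eq:closed}
  e\in R_0\qquad\text{and}\qquad A_jR_j\subseteq R_j\quad\text{for }0\le j\le n.
\end{equation}
In that case each initial segment $(R_0,\ldots,R_j)$ is a submonoid of $M\times[j]$, and its projection $A_j$ is a submonoid of $M$.

\begin{theorem}\label{thm:walks}
The entry $(W^n)_{A,B}$ counts the submonoids of $M\times[n]$ with bottom layer $B$ and union $A$. Hence the entries of $W^n$ sum to $\#\SubMon(M\times[n])$.
\end{theorem}

\begin{proof}
Prescribe the submonoids $B=A_0,A_1,\ldots,A_n=A$. Then $R_0=B$, and by \eqref{eq:closed} each later $R_j$ may be any ideal of $A_j$ with $R_j\cup A_{j-1}=A_j$. This gives $W_{A_n,A_{n-1}}\cdots W_{A_1,A_0}$ choices. Sum over the intermediate submonoids.
\end{proof}

\begin{remark}
In \cite[Theorem 2.8]{K} the column index is described as $A_{n-1}$. For $n\ge2$ it should be $R_0$, as above. The total count is unaffected.
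\end{remark}

Although it is not needed below, the formula for groups \cite[Theorem 2.11]{K} can be read off in the same way.

\begin{corollary}
Let $G$ be a finite Abelian group with $d_m$ chains of subgroups $H_0<\cdots<H_m$, and let $h$ be the largest $m$ with $d_m\ne0$. Then
\[
  \#\SubMon(G\times[n])=\sum_{m=0}^h d_m\binom nm2^{n-m}\sim\frac{d_h}{h!}\,n^h2^{n-h}.
\]
\end{corollary}

\begin{proof}
Each $A_j$ is a subgroup, so its ideal $R_j$ is $A_j$ or $\emptyset$. Choose the $m$ indices $j\ge1$ with $A_j\ne A_{j-1}$, and the chain of values taken by the $A_j$. The layers at $0$ and at these indices are forced, and there are two choices at each of the other $n-m$. The term $m=h$ dominates.
\end{proof}

\section{Labeling submonoids of join-semilattices}\label{sec:semilattices}

\subsection{General results}
Let $P$ be a finite commutative idempotent monoid, ordered by $x\le y\iff xy=y$. The product is the join for this order, so the ideals of a submonoid $A$ are its upward closed subsets. Taking the set $\min I$ of minimal elements is therefore a bijection from ideals of $A$ to antichains in $A$, with inverse given by upward closure in $A$. Let $N$ be the number of antichains in $P$, including the empty one.

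\begin{defn}\label{defn:label}
In a submonoid $R$ of $P\times[n]$, the \emph{label} of the layer $R_j$ is the antichain
\[
  \begin{cases}
    \min(R_j\setminus A_{j-1})&\text{if }R_j\not\subseteq A_{j-1},\\
    \min R_j&\text{if }R_j\subseteq A_{j-1}.
  \end{cases}
\]
A layer is a \emph{repeat} if an earlier layer has the same label, and $R$ is \emph{reduced} if it has no repeats. Write $c_k$ for the number of reduced submonoids of $P\times[k-1]$, that is, those with $k$ layers.
\end{defn}

There are only $N$ possible labels, so $c_k=0$ for $k>N$.

\begin{lemma}\label{lem:repeat}
Let $\alpha$ be the label of some layer of a submonoid $(R_0,\ldots,R_j)$. There is exactly one set $I$ for which $(R_0,\ldots,R_j,I)$ is a submonoid whose last layer has label $\alpha$. This set lies in $A_j$.
\end{lemma}

\begin{proof}
We have $\alpha\subseteq A_j$. If $I\not\subseteq A_j$, then its label contains an element outside $A_j$, and so is not $\alpha$. If $I\subseteq A_j$, then \eqref{eq:closed} asks that $I$ be an ideal of $A_j$, and exactly one ideal has $\min I=\alpha$.
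\end{proof}

\begin{theorem}\label{thm:bijection}
Given a submonoid $R$ of $P\times[n]$, let $\pi$ be the partition of $[n]$ that groups positions with equal labels, and let $\bar R$ be the list obtained by deleting the repeats. Then $R\mapsto(\pi,\bar R)$ is a bijection onto the pairs consisting of a partition of $[n]$ and a reduced submonoid with as many layers as the partition has blocks. Moreover, $R$ and $\bar R$ have the same bottom layer and the same union.
\end{theorem}

\begin{proof}
The condition $A_jR_j\subseteq R_j$ and the label of $R_j$ depend only on $R_j$ and $A_{j-1}$. By Lemma~\ref{lem:repeat}, a repeat adds nothing to the union of the layers before it. Deleting repeats therefore changes neither the condition nor the label of any other layer. Thus $\bar R$ is a reduced submonoid, with one layer for each block of $\pi$, and with the same bottom layer and union as $R$.

Conversely, given a pair $(\pi,\bar R)$, fill the positions $0,\ldots,n$ in order. The least elements of the blocks must receive the successive layers of $\bar R$. Any other position must receive a layer with the same label as the first layer of its block, and Lemma~\ref{lem:repeat} provides exactly one. These inserted layers add nothing to the union, so the layers of $\bar R$ still satisfy \eqref{eq:closed} and keep their distinct labels. Hence $(\pi,\bar R)$ has exactly one preimage.
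\end{proof}

\begin{corollary}\label{cor:formula}
For all $n\ge0$,
\[
  \#\SubMon(P\times[n])=\sum_{k=1}^Nc_k\stirling{n+1}{k}=\sum_{\lambda=1}^Nb_\lambda\lambda^n,
  \qquad
  b_\lambda:=\sum_{k=\lambda}^N\frac{(-1)^{k-\lambda}\,c_k}{(\lambda-1)!\,(k-\lambda)!}.
\]
\end{corollary}

\begin{proof}
The first equality counts the pairs in Theorem~\ref{thm:bijection}. For the second, substitute the inclusion--exclusion formula \cite[\S1.9]{EC}
\[
  \stirling{n+1}{k}=\frac1{k!}\sum_{\lambda=1}^k(-1)^{k-\lambda}\binom k\lambda\lambda^{n+1}
  =\sum_{\lambda=1}^k\frac{(-1)^{k-\lambda}\,\lambda^n}{(\lambda-1)!\,(k-\lambda)!}.\qedhere
\]
\end{proof}

The statements about $W=W(P)$ come from the same count, carried out entry by entry. Let $(C_k)_{A,B}$ be the number of reduced submonoids with $k$ layers, bottom layer $B$, and union $A$. Define the matrix $Q_\lambda$ by the formula for $b_\lambda$, with $C_k$ in place of $c_k$. Its entries sum to $b_\lambda$.

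\begin{corollary}\label{cor:diag}
The matrix $W$ is diagonalizable over $\mathbb Q$, and $Q_\lambda$ is its spectral projection at $\lambda$. Its eigenvalues form the set $\Lambda$ of numbers of antichains in submonoids of $P$, and $b_\lambda=0$ for $\lambda\notin\Lambda$.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:walks} and~\ref{thm:bijection} give $W^n=\sum_kC_k\stirling{n+1}{k}=\sum_{\lambda=1}^N\lambda^nQ_\lambda$ for all $n\ge0$. Thus $f(W)=\sum_\lambda f(\lambda)Q_\lambda$ for every polynomial $f$. The choice $f(x)=(x-1)\cdots(x-N)$ gives $f(W)=0$, so $W$ is diagonalizable with eigenvalues in $\{1,\ldots,N\}$. Choosing $f$ to be $1$ at $\lambda$ and $0$ on the rest of this set shows that $Q_\lambda$ is the spectral projection, which vanishes unless $\lambda$ is an eigenvalue. As $W$ is triangular, its eigenvalues are the entries $W_{A,A}$, and these count antichains in $A$.
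\end{proof}

This completes the proof of both theorems in the introduction.

\begin{remark}\label{rmk:falling}
If only diagonalizability is wanted, even the bijection can be skipped. By Lemma~\ref{lem:repeat}, exactly $k$ of the one-layer extensions of a reduced submonoid with $k$ layers fail to be reduced, and these leave the union unchanged. So $WC_k=C_{k+1}+kC_k$. Since $C_1$ is the identity,
\[
  C_{k+1}=(W-1)(W-2)\cdots(W-k),
\]
and this product is zero for $k=N$ because the labels run out.
\end{remark}

\subsection{Formul{\ae} for two small semilattices}

\begin{example}
Let $P=[1]$. The submonoid
\[
  R=(\{0\},\,\emptyset,\,\{0,1\},\,\{0,1\},\,\{1\})
\]
of $P\times[4]$ has labels $\{0\},\emptyset,\{1\},\{0\},\{1\}$. It corresponds to the partition with blocks $\{0,3\},\{1\},\{2,4\}$ and the reduced submonoid $(\{0\},\emptyset,\{0,1\})$. Note that a repeat need not equal the earlier layer whose label it shares.

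In general the bottom layer is $\{0\}$ or $\{0,1\}$, and it has label $\{0\}$. The label $\emptyset$ belongs only to the empty layer. The first layer labeled $\{1\}$ is $\{1\}$ or, when the bottom layer is $\{0\}$, possibly $\{0,1\}$. Hence $(c_1,c_2,c_3)=(2,5,6)$ and
\[
  \#\SubMon([1]\times[n])=2\stirling{n+1}1+5\stirling{n+1}2+6\stirling{n+1}3=3^{n+1}-2^n.
\]
\end{example}

\begin{example}
Let $P=[1]\times[1]$, so that $N=6$. Applying Remark~\ref{rmk:falling} to the matrix in \cite[Figure 1]{K} gives
\[
  (c_1,\ldots,c_6)=(7,\,54,\,280,\,978,\,2100,\,2100).
\]
Corollary~\ref{cor:formula} then yields $(b_1,\ldots,b_6)=(0,\tfrac12,1,-12,0,\tfrac{35}2)$, in agreement with \cite[Appendix A]{K}.
\end{example}

\begin{thebibliography}{HMOO22}

\bibitem[ASST15]{ASST}
A.~Ayyer, A.~Schilling, B.~Steinberg, and N.M. Thi\'ery.
\newblock Markov chains, $\mathcal R$-trivial monoids and representation theory.
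\newblock {\em Internat. J. Algebra Comput.}, 25:169--231, 2015.

\bibitem[BH15]{BH}
B.~B\'enyi and P.~Hajnal.
\newblock Combinatorics of poly-Bernoulli numbers, 2015.
\newblock arXiv:1510.05765.

\bibitem[Bre08]{brewbaker}
C.~Brewbaker.
\newblock A combinatorial interpretation of the poly-Bernoulli numbers and two Fermat analogues.
\newblock {\em Integers}, 8:A02, 2008.

\bibitem[Bro00]{brown}
K.S. Brown.
\newblock Semigroups, rings, and Markov chains.
\newblock {\em J. Theoret. Probab.}, 13:871--938, 2000.

\bibitem[HMOO22]{hmoo}
U.~Hafeez, P.~Marcus, K.~Ormsby, and A.M. Osorno.
\newblock Saturated and linear isometric transfer systems for cyclic groups of order $p^mq^n$.
\newblock {\em Topology Appl.}, 317:Paper No. 108162, 2022.

\bibitem[K+25]{K}
C.~Kirkpatrick, A.~el Mahmoud, K.~Ormsby, A.M. Osorno, D.~Schandelmeier-Lynch, R.~Shahar, L.~Yi, A.~Young, and S.~Zhu.
\newblock Enumerating submonoids of finite commutative monoids, 2025.
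\newblock arXiv:2508.20786.

\bibitem[Knu24]{knuth}
D.E. Knuth.
\newblock Parades and poly-Bernoulli bijections, 2024.
\newblock \url{https://www-cs-faculty.stanford.edu/~knuth/papers/poly-Bernoulli.pdf}.

\bibitem[Sta11]{EC}
R.P. Stanley.
\newblock {\em Enumerative Combinatorics, Volume 1}.
\newblock Cambridge University Press, 2nd edition, 2011.

\bibitem[Ste10]{steinberg}
B.~Steinberg.
\newblock A simple proof of Brown's diagonalizability theorem, 2010.
\newblock arXiv:1010.0716.

\end{thebibliography}

\end{document}
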